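\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\varepsilon}
\newtheorem{conj}{Conjecture}
\newtheorem{theoremm}{Theorem}
\renewcommand{\thetheoremm}{\Alph{theoremm}}
\newtheorem{corr}[theoremm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}[conj]{Remark}

\begin{document}

\title[Intersections of Sylow subgroups in simple groups]{A short proof of the Lisi--Sabatini conjecture \\ for non-alternating simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-alternating finite simple group and choose a Sylow $p$-subgroup $H_p$ for each prime $p$. Burness and Huang proved that a single element $x \in G$ satisfies $H_p \cap H_p^x = 1$ for every $p$. Their proof takes the classical groups one family at a time, and it uses machine calculations for many small groups and for the sporadic groups. We give a much shorter proof, in which the classical groups are treated together and every calculation can be done by hand from published data.
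\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple group, which for us always means a non-abelian one. Mazurov and Zenkov \cite{MZ} showed that for each prime $p$, some two Sylow $p$-subgroups of $G$ meet trivially. Vdovin \cite[Problem 15.40]{Kou} asked whether every nilpotent subgroup of $G$ meets one of its conjugates trivially. This follows if one conjugating element can serve for all primes at once, which is what a conjecture of Lisi and Sabatini predicts for simple groups.

\begin{conj}[Lisi \& Sabatini \cite{LS}, 2025]\label{c:ls}
If $G$ is a finite simple group and a Sylow $p$-subgroup $H_p$ is chosen for each prime $p$, then some $x \in G$ satisfies $H_p \cap H_p^x = 1$ for every $p$.
\end{conj}

Large alternating groups were handled in \cite{LS}. Burness and Huang \cite[Theorem A]{BH} proved the conjecture for all non-alternating simple groups, and so completed the solution of Vdovin's problem. The remaining alternating groups have since been settled by Huang, Lisi, Rizzoli and Sabatini \cite{HLRS}, who rely on \cite{BH} for the other simple groups. We give a simpler proof of the theorem of Burness and Huang, which is the case $K_p = H_p$ of the following statement.

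\begin{theoremm}\label{t:main}
Let $G$ be a non-alternating finite simple group, and for each prime $p$ let $H_p$ and $K_p$ be Sylow $p$-subgroups of $G$. Then some $x \in G$ satisfies $H_p \cap K_p^x = 1$ for every $p$.
\end{theoremm}

A nilpotent group has only one Sylow subgroup for each prime, so we also recover \cite[Theorem F]{BH}.

\begin{corr}
Any two nilpotent subgroups of a non-alternating finite simple group have conjugates that meet trivially.
\end{corr}

The framework is that of \cite{LS,BH}. One chooses $x$ at random and bounds the probability of failure at each prime by a first moment, following Liebeck and Shalev \cite{LSh}. From \cite{BH} we also take the use of opposite Borel subgroups in the defining characteristic, and the idea of setting the smallest conjugacy classes aside. The simplification has three sources.

\begin{itemize}
\item[(a)] We count elements of order $p$ in the Sylow subgroup itself, using one inequality for wreath products (Lemma \ref{l:wr}). This lets us organise the classical groups by the prime instead of the family. It leaves $18$ small groups, for which the counts are coefficients of short polynomials.
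\item[(b)] We count subgroups of order $p$ instead of elements. Two groups still resist the first moment, namely ${\rm L}_4(3)$ and ${\rm U}_4(2)$, and each yields to a transitivity argument.
\item[(c)] For the sporadic groups we use a lower bound for the probability of success at one prime (Lemma \ref{l:low}) and a comparison with an overgroup (Lemma \ref{l:over}). These are combined with a few counts in local subgroups.
\end{itemize}

\begin{remk}
No result of \cite{BH} is used. We assume the classification of finite simple groups, standard facts on groups of Lie type, and the information in the \textsc{Atlas} \cite{At}. Other quoted results are stated where they are needed. The theorem of Mazurov and Zenkov is applied only to six groups, with $p=2$. Some of the quoted data were first obtained by computer, but no further machine calculation is required. We do not address the asymptotic results of \cite{BH}.
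\end{remk}

\noindent \textbf{Notation.} We write $(m)_p$ or $|X|_p$ for the $p$-part of $m$ or $|X|$. The signs $\e = +$ and $\e = -$ in ${\rm GL}_n^{\e}$ and ${\rm L}_n^{\e}$ refer to linear and unitary groups. Classes and subgroups of sporadic groups are named as in \cite{At}. All decimal bounds are rounded in the safe direction.

\section{Preliminaries}

\subsection{Probability}

Let $G$ be a finite group with Sylow $p$-subgroups $H_p$ and $K_p$. Put
\[
\Gamma_p = \{x \in G : H_p \cap K_p^x = 1\}, \qquad Q_p(G) = 1 - |\Gamma_p|/|G|.
\]
The conclusion of Theorem \ref{t:main} holds if $\sum_p Q_p(G)<1$. Let $E_p = E_p(G)$ be the expected number of subgroups of order $p$ in $H_p \cap K_p^x$, for a uniformly random $x \in G$. Neither $Q_p(G)$ nor $E_p$ depends on the choice of Sylow subgroups, and
\begin{equation}\label{e:E}
Q_p(G) \leqs E_p = \sum_{\mathcal{C}} \frac{n_{\mathcal{C}}^2}{|\mathcal{C}|} = \frac{1}{p-1}\sum_{a \in H_p,\, |a|=p} \frac{|a^G \cap H_p|}{|a^G|} \leqs \frac{i_p^2}{(p-1)b_p}.
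\end{equation}
Here $\mathcal{C}$ runs over the classes of subgroups of order $p$, and $n_{\mathcal{C}}$ members of $\mathcal{C}$ lie in $H_p$. Also $i_p$ is the number of elements of order $p$ in $H_p$, and $b_p$ is the smallest size of a $G$-class of such elements.

By the \emph{crude bound} we mean \eqref{e:E} with $i_p \leqs |H_p|-1$. For non-abelian $H_2$ we use instead the classical inequality $i_2 \leqs \frac{3}{4}|H_2|-1$.

Part (ii) of the next lemma is a quantitative form of the defect zero case of Green's theorem on Sylow intersections \cite{Gr}.

\begin{lem}\label{l:low}
\mbox{}
\begin{itemize}
\item[{\rm (i)}] If $H_p \leqs M \leqs G$ and $|M \cap M^y|$ is prime to $p$ for some $y \in G$, then $|\Gamma_p| \geqs |M|^2/|M \cap M^y|$.
\item[{\rm (ii)}] If $|H_p|$ divides the degree of an irreducible character $\chi$ of $G$, then $|\Gamma_p| \geqs \chi(1)^2$.
\end{itemize}
\end{lem}

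\begin{proof}
We may take $K_p = H_p = H$. In (i) we then have $MyM \subseteq \Gamma_p$.

For (ii), let $k$ be algebraically closed of characteristic $p$. As an $(H \times H)$-module, $kG$ is the direct sum of the modules $k[HxH]$. Each is a transitive permutation module for a $p$-group. So it is indecomposable, and it is projective only if $x \in \Gamma_p$. The block of $\chi$ has defect zero, so it is a projective summand of $kG$ of dimension $\chi(1)^2$. Now apply the Krull--Schmidt theorem.
\end{proof}

\begin{lem}\label{l:over}
Suppose $H_p \leqs M \leqs G$, and every element of order $p$ fixes at most $f$ points of $G/M$. Then $E_p(G) \leqs fE_p(M)/|G:M|$.
\end{lem}

\begin{proof}
Let $C$ be a $G$-class of elements of order $p$, and split $C \cap M$ into $M$-classes $D_i$. By the Cauchy--Schwarz inequality,
\[
\frac{|C \cap H_p|^2}{|C|} \leqs \frac{|C \cap M|}{|C|} \sum_i \frac{|D_i \cap H_p|^2}{|D_i|}.
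\]
The first factor on the right is at most $f/|G:M|$. Sum over $C$.
\end{proof}

\subsection{The defining characteristic}

Let $G$ be simple of Lie type over $\mathbb{F}_q$ in characteristic $r$, other than ${\rm Sp}_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$. Let $\ell$ be the rank of the ambient algebraic group, let $B = N_G(H_r)$ and put $\delta = |H_r|/|G:B|$. Then $\delta$ is the probability that $K_r^x$ is opposite to $H_r$, in which case $x \in \Gamma_r$. So Theorem \ref{t:main} holds for $G$ if
\begin{equation}\label{e:goal}
\sum_{p \ne r} E_p < \delta.
\end{equation}
The order formulae give $\delta \geqs (1-q^{-1})^{\ell}$.

We also have $|H_r \cap H_r^x|\,|BxB| = |H_r||B|$ for all $x$. Hence, if $G$ has $w$ double cosets of $B$, then
\begin{equation}\label{e:def}
\mbox{the mean of $|H_r \cap H_r^x|$ is $w\delta$, and so $E_r \leqs (w\delta-1)/(r-1)$.}
\end{equation}

\subsection{Wreath products}

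For a $p$-group $R$, let $R(m)$ be the wreath product of $R$ with a Sylow $p$-subgroup of $S_m$. We embed $Z(R)$ diagonally in $R(m)$. If $\lambda \in Z(R)$ has $j$ $p$-th roots in $R$, then the number of its $p$-th roots in $R \wr C_p$ is
\begin{equation}\label{e:rec}
j^p + (p-1)|R|^{p-1}.
\end{equation}
A version of this standard recursion is applied to symmetric groups in \cite{HLRS}.

\begin{lem}\label{l:wr}
Let $p \in \{2,3\}$ and $\tau = p|R|^{p-1}$. Suppose $\lambda \in Z(R)$ has at most $j$ $p$-th roots in $R$, where $j$ is a positive real number with $j^p \geqs \tau/4$. Then $\lambda$ has at most $(j^p+\tau)^{m/p}$ $p$-th roots in $R(m)$.
\end{lem}

\begin{proof}
Passing from $R$ to $R \wr C_p$ replaces $\tau$ by $\tau' = \tau^p$, and $u = j^p$ by $u' = (u+(1-1/p)\tau)^p$. Clearly $u' \geqs \tau'/4$. Moreover $u'+\tau' \leqs (u+\tau)^p$, since this holds at $u = \tau/4$ and the difference increases with $u$. Induction gives the result when $m$ is a power of $p$. In general $R(m)$ is a direct product of groups of this kind.
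\end{proof}

\begin{rem}\label{r:o3}
The recursion also gives exact counts for orthogonal groups over $\mathbb{F}_3$. A Sylow $2$-subgroup of ${\rm O}_n^{\e}(3)$ is $D_8(m) \times 2^c$, with $D_8 = {\rm O}_2^-(3)$ and $c = n-2m \leqs 2$ (see \cite{CF}). Suppose $a^2=1$ and the $(-1)$-eigenspace of $a$ has dimension $s$. Mark $a$ by $x^s$ if this space has square determinant, and by $x^{s-1}y$ otherwise. Subject to $y^2=x^2$, marks multiply over orthogonal sums, and $a \in \Omega_n^{\e}(3)$ exactly when its mark is an even power of $x$. The sums of the marks in $D_8(1)$, $D_8(2)$ and $D_8(4)$ are
\[
g_1 = 1+2x+2y+x^2, \qquad g_2 = g_1^2+8x^2, \qquad g_4 = g_2^2+128x^4.
\]
So the involutions in a Sylow $2$-subgroup of $\Omega_n^{\e}(3)$ with $s = 2,4,\ldots$ are counted as follows.
\[
\begin{array}{lll@{\qquad}lll}
\Omega_5 & g_2(1+x) & 22,5 & \Omega_8^+ & g_4 & 68,582,68,1 \\
\Omega_6^+ & g_2(1+x)(1+y) & 26,17 & \Omega_8^- & g_2g_1(1+x)(1+y) & 47,179,37 \\
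\Omega_6^- & g_2g_1 & 35,35,1 & \Omega_9 & g_4(1+x) & 76,798,284,9 \\
\Omega_7 & g_2g_1(1+x) & 41,95,7 & & &
\end{array}
\]
\end{rem}

\section{Exceptional groups of Lie type}

We regard $G_2(2)' \cong {\rm U}_3(3)$ and ${}^2G_2(3)' \cong {\rm L}_2(8)$ as classical, and we defer ${}^2F_4(2)'$ to Section \ref{s:spor}.

\begin{thm}\label{t:ex}
Every other simple exceptional group of Lie type satisfies \eqref{e:goal}.
\end{thm}

\begin{proof}
Let $W$ and $h$ be the Weyl group and Coxeter number of the algebraic group. The maximal tori of $G$ have order at most $\mu$, where $\mu = (2q)^{\ell/2}$ for the Suzuki and Ree groups and $\mu = (q+1)^{\ell}$ otherwise. For $p \ne r$, the group $H_p$ normalises a maximal torus of the algebraic group that is stable under the Steinberg endomorphism \cite[II.5.19]{SS}. Hence $|H_p| \leqs \mu|W|_p$.

Now $|G|_{r'} \leqs \mu^{h/2+1}$, and $t^2/\log t$ increases for $t \geqs 2$. So the sum of $|H_p|^2$ over the primes $p \ne r$ dividing $|G|$ but not $|W|$ is at most $(h/2+1)\mu^2$. These primes are at least $5$. Therefore
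\begin{equation}\label{e:ex}
\sum_{p \ne r}E_p \leqs \mu^2\left(\frac{|W|_2^2}{b}+\frac{K}{b'}\right) \quad \mbox{whenever} \quad K \geqs \frac{h+2}{8}+\sum_{2 < p \,\mid\, |W|}\frac{|W|_p^2}{p-1}.
\end{equation}
Here $b$ and $b'$ are lower bounds for the class sizes of semisimple elements of order $2$ and of odd prime order, and the first term is omitted if $q$ is even. The values of $b$ and $b'$ below are from \cite[Proposition 2.11]{BT}.
\[
\begin{array}{lllll} \hline
G & |W|_2 & K & b & b' \\ \hline
E_8(q) & 2^{14} & 29700 & q^{112} & (q-1)q^{113} \\
E_7(q) & 2^{10} & 3300 & (q-1)q^{53}/2 & (q-1)q^{53} \\
E_6(q),\, {}^2E_6(q) & 2^7 & 3300 & (q-1)q^{31} & (q-1)q^{31} \\
F_4(q) & 2^7 & 43 & q^{16} & (q-1)q^{29} \\
{}^3D_4(q) & 2^6 & 11/2 & q^{16} & (q-1)q^{17} \\
G_2(q) & 4 & 11/2 & q^8 & (q-1)q^5 \\
{}^2F_4(q) & & 43 & & (q-1)q^{17} \\
{}^2G_2(q) & 4 & 11/2 & (q-1)q^3 & q^6/2 \\
{}^2B_2(q) & & 3/4 & & q^4/2 \\ \hline
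\end{array}
\]
Both terms in \eqref{e:ex} decrease with $q$. Substituting the smallest values of $q$ shows that the bound is less than $(1-q^{-1})^{\ell}$, except for seven groups. For these we use the crude bound with the actual Sylow orders. The one refinement is for $F_4(3)$, where $H_2 < 2.\Omega_9(3)$, so $i_2 < 2 \cdot 1168$ by Remark \ref{r:o3}. We obtain
\[
\begin{array}{l|ccccccc}
 & E_6(2) & {}^2E_6(2) & F_4(3) & {}^3D_4(2) & {}^3D_4(3) & G_2(3) & G_2(4) \\ \hline
\sum_{p \ne r} E_p < & 0.001 & 0.1 & 0.13 & 0.03 & 0.001 & 0.38 & 0.17 \\
\delta > & 0.015 & 0.14 & 0.19 & 0.06 & 0.19 & 0.44 & 0.56
\end{array}
\]
and the result follows.
\end{proof}

\section{Classical groups}

\begin{thm}\label{t:cl}
Theorem \ref{t:main} holds for the classical groups.
\end{thm}

First let $G = {\rm L}_2(q)$. We will treat ${\rm L}_2(7)$ as ${\rm L}_3(2)$, so we may assume $q=8$ or $q \geqs 11$. Here $\delta = q/(q+1)$. There are fewer than $q/2$ odd primes $p \ne r$ dividing $|G|$. For each of them $H_p$ is cyclic and $E_p \leqs 2/(q(q-1))$. If $q$ is odd then $H_2$ is dihedral, so $E_2 \leqs 9/55$ for $q = 11,13$, and $E_2 \leqs (q+3)^2/(2q(q-1))<3/4$ for $q \geqs 17$. Thus \eqref{e:goal} holds.

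From now on $G$ has type $A$ (linear or unitary, $\ell \geqs 2$), $B$ ($\ell \geqs 3$, $q$ odd), $C$ ($\ell \geqs 2$) or $D$ (either sign, $\ell \geqs 4$). Its natural module $V$ has dimension $n$. We call $G$ \emph{small} if
\[
q \leqs 3 \mbox{ and } \ell \leqs 3, \quad \mbox{or} \quad (q,\ell) = (2,4), \quad \mbox{or} \quad G \in \{{\rm L}_6^{\pm}(2),\, {\rm P\Omega}_8^{\pm}(3)\}.
\]
Put $T_p = E_p/\delta$ and $\eta = 1+q^{-1}$. For the groups that are not small, we will show that $\sum_{p \ne r}T_p<1$.

\subsection{Class sizes}

Let $I$ be the appropriate group ${\rm GL}_n^{\e}(q)$, ${\rm Sp}_n(q)$ or ${\rm SO}_n^{\e}(q)$, reading $\Omega$ for ${\rm SO}$ when $q$ is even. Set $\rho = q^{\dim I}/|I|$, multiplied by $1-\e q^{-1}$ in type $A$. Then $\delta = \rho\delta_0$, where
\[
\delta_0 = \prod_J (1-q^{-|J|}) \geqs (1-q^{-1})^{\ell}
\]
and $J$ runs over the orbits of the twisting automorphism on the simple roots. For $a \in I$, let $\nu(a)$ be the codimension of a largest eigenspace of $a$ over $\overline{\mathbb{F}}_q$.

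\begin{lem}\label{l:cs}
Let $p \ne r$, and let $a \in I$ be a $p$-element that maps to an element of order $p$ in $G$. Then $|a^I|^{-1} \leqs \rho\kappa q^{-d}$, with $\kappa$ and $d$ as follows.
\begin{itemize}
\item[{\rm (i)}] If $p$ is odd, then $\kappa = \eta^2$ and we may take
\begin{itemize}
\item[{\rm (a)}] $d = 2s(n-s)$ in type $A$, for any $s \leqs \min\{\nu(a),n/2\}$, and $d=6$ if $(n,\nu(a)) = (3,2)$;
\item[{\rm (b)}] $d = s(4\ell-3s \pm 1)$ in the other types, where $\dim [V,a] = 2s$;
\item[{\rm (c)}] $d = 6\ell-6$ in all types, if $p$ does not divide $q^2-1$.
\end{itemize}
\item[{\rm (ii)}] Let $p=2$ and $s = \nu(a)$. In type $A$, $(\kappa,d) = (\eta,2s(n-s))$. In the other types, $(\kappa,d) = (\eta,\ell(\ell \pm 1))$ if $a^2=-1$. If $a^2=1$ then $d = s(n-s)$, with $\kappa=1$ in type $C$, while in types $B$ and $D$ we have $\kappa=2\eta$ for $s=2$ and $\kappa=2$ otherwise.
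\end{itemize}
The sign is $-$ in type $D$ and $+$ in types $B$ and $C$.
\end{lem}

\begin{proof}
By \cite[Chapter 3]{BG}, $|C_I(a)|$ is a product of orders of groups ${\rm GL}_j^{\pm}(q^k)$ and, outside type $A$, of the groups ${\rm Sp}$ or ${\rm SO}$ on the $(\pm 1)$-eigenspaces. There is an extra factor $2$ for orthogonal involutions. A factor of dimension $D$ has order at most $q^D$, or at most $\eta q^D$ if it is unitary or ${\rm SO}_2^-(q)$.

In type $A$ we must also divide by $1-\e q^{-1}$. For $\e=-$ this cancels one $\eta$. For $\e=+$ it costs at most $\eta^2$, and only $\eta$ when $p=2$, since then $|C_I(a)| \leqs (1-q^{-2})q^{\dim C_I(a)}$. This proves (ii).

For (i), note that merging two factors of type ${\rm GL}^{\pm}$ raises the dimension by at least $2$, which outweighs a factor $\eta$. In (a), merge the two smallest eigenvalue multiplicities until at most three remain. They are still at most $n-s$, so their squares sum to at most $s^2+(n-s)^2$. The claim for $n=3$ is immediate. In (b), merge all these factors into one of dimension $s^2$.

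Consider (c). In type $A$, some eigenvalue has $k \geqs 3$ conjugates, with a common multiplicity $j$. Merging the others gives $d \geqs n^2-(n-kj)^2-kj^2$, which is concave in $j$. It is at least $6n-12$ at $j=1$. If $j \geqs 2$ then $n \geqs 6$, and the same bound holds at $j=n/k$. In the other types, every factor ${\rm GL}_j^{\pm}(q^k)$ has the same $k \geqs 2$. So $2 \leqs s \leqs \ell$ and $d \geqs s(4\ell-5s/2 \pm 1) \geqs 6\ell-6$, again by concavity.
\end{proof}

Let $P$ be a Sylow $p$-subgroup of the full isometry group of $V$ whose projective image contains $H_p$. The $I$-class of a semisimple element is a single orbit under the quasisimple group covering $G$. Consider at most $N$ elements of order $p$ in $H_p$. Suppose each has a lift in $P$ that satisfies Lemma \ref{l:cs} with $(\kappa,d)$ and has at most $N'$ conjugates in $P$. By \eqref{e:E}, their total contribution to $T_p$ is at most
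\begin{equation}\label{e:con}
\frac{NN'\kappa q^{-d}}{(p-1)\delta_0}.
\end{equation}

\subsection{Odd primes}

Let $p \ne r$ be odd. By \cite{We}, $P = C_c(m)$, where $P$ permutes $m$ blocks of $V$ and centralises a complement. In type $A$, let $k$ be the order of $\e q$ modulo $p$; then $c = (q^k-\e^k)_p$ and $m = \lfloor n/k \rfloor$. In the other types, let $k$ be the order of $q^2$ modulo $p$; then $c = (q^{2k}-1)_p$ and $m \leqs \lfloor \ell/k \rfloor$. Recall that $(m!)_p \leqs p^{(m-1)/(p-1)}$.

\begin{lem}\label{l:big}
If $G$ is not small, then the sum of $T_p$ over the primes $p \ne r$ not dividing $q^2-1$ is less than $0.1$.
\end{lem}

\begin{proof}
If $\ell=2$, then $q \geqs 4$ and each $P$ is cyclic. Since $\sum(p-1) \leqs q^2+q$, the sum is at most $\eta^2(q^2+q)q^{-6}/\delta_0<0.02$.

Let $\ell \geqs 3$. Here $p \geqs 5$ and $k \geqs 2$, with $k \geqs 3$ in type $A$. Take $m$ as large as allowed above. The primes with a given $k$ divide one of the numbers $q^k \pm 1$, and only one sign occurs in type $A$. For each sign,
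\[
\sum_p \frac{|P|^2}{p-1} \leqs \frac14 (q^k+1)^{2m}\left(\frac32\right)^{2m-2} \leqs \frac14(q^k+1)^2q^{3k(m-1)}.
\]
Summing over $k$ gives at most $\frac14(\frac98)^2q^{3\ell+3}\sum_{k \geqs 3}q^{-k}$ in type $A$, and at most $\frac12(\frac54)^2q^{3\ell}\sum_{k \geqs 2}q^{-k}$ otherwise. Both are less than $\frac23q^{3\ell}$. By \eqref{e:con} and Lemma \ref{l:cs}(i)(c), the required sum is at most $\frac32q^{6-3\ell}(1-q^{-1})^{-\ell}$. This decreases with $q$ and $\ell$, and it is less than $0.1$ at $(q,\ell) = (2,5)$, $(3,4)$ and $(4,3)$.
\end{proof}

\begin{lem}\label{l:mid}
If $q \geqs 4$, then the sum of $T_p$ over the odd primes dividing $q^2-1$ is less than $0.9$. If $q$ is also odd, it is less than $0.125$.
\end{lem}

\begin{proof}
Elements with $\nu=1$ occur only in type $A$, for the at most $q/4$ odd primes dividing $q-\e$. They are diagonal in $P$, so $N = n(p-1)$, $N'=n$ and $d = 2\ell$.

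For all other elements we may take $d = \max\{6,4\ell-4\}$ and $N,N' \leqs c^{\ell}w_p$. Here $w_p = ((\ell+1)!)_p$ if $\ell \leqs 3$, and $w_p = p^{\ell/(p-1)}$ if $\ell \geqs 4$. (In type $A$, use the fact that conjugates have equal determinants.) The sum is therefore at most
\begin{equation}\label{e:mid}
\eta^2\left(\theta+\tfrac14(\ell+1)^2q^{1-2\ell}\right)(1-q^{-1})^{-\ell}, \qquad \mbox{where } \theta = q^{-d}\sum_p \frac{c^{2\ell}w_p^2}{p-1}.
\end{equation}
For $\ell \geqs 4$, raising $\ell$ by one multiplies $\theta$ by at most $3(q+1)^2q^{-4}<0.3$, so \eqref{e:mid} decreases. We may thus assume $\ell \leqs 4$.

Now $w_p^2/(p-1) \leqs K$, where $K=9/2$ for $\ell \leqs 3$ and $K=81/2$ for $\ell=4$. Hence
\[
\theta \leqs K\left((q+1)^{2\ell}+(q-1)^{2\ell}\right)q^{-d},
\]
and for odd $q$ we may divide the right side by $4^{\ell}$. This gives $\theta<0.175$ for $q \geqs 8$, and $\theta<0.03$ for odd $q \geqs 5$. For $q=4$ the primes are $3$ and $5$, and $\theta$ is less than $0.13$, $0.11$, $0.17$ for $\ell=2,3,4$. Substituting in \eqref{e:mid} completes the proof.
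\end{proof}

\begin{lem}\label{l:three}
If $q=2$ and $G$ is not small, then $T_3<0.9$.
\end{lem}

\begin{proof}
By Lemma \ref{l:wr}, a scalar has at most $54^{m/3}$ cube roots in $P = C_3(m)$. If $G$ is linear, then $n \geqs 7$, $m \leqs n/2$ and $\nu \geqs 2$. So $T_3 \leqs \frac98 \cdot 2^{n-1}54^{n/3}2^{8-4n}<0.76$.

In types $C$ and $D$ we have $\ell \geqs 5$. At most $2\ell$ elements have $s=1$. At most $2^{\ell}$ have $s=\ell$, since an element of order $3$ that moves a block fixes a non-zero vector. For the others $d \geqs 8\ell-14$, whence
\[
T_3 \leqs \tfrac98 \cdot 2^{\ell}\left(4\ell^22^{4-4\ell}+4^{\ell}2^{\ell-\ell^2}+54^{2\ell/3}2^{14-8\ell}\right)<0.42.
\]

If $G$ is unitary, then $m=n \geqs 7$. There are $2n$ elements with $\nu=1$, and $4\binom n2+18\lfloor n/3 \rfloor \leqs 2n^2+4n$ with $\nu=2$. If $N,N' \leqs J$ for the others, then
\[
T_3 \leqs \tfrac98\left(4n^22^{2-2n}+(2n^2+4n)^22^{8-4n}+J^22^{18-6n}\right)/\delta_0.
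\]
Here $\delta_0 = (3/4)^{\lfloor (n-1)/2 \rfloor}$, halved if $n$ is even. For $n \geqs 10$ we take $J = 54^{n/3}$. For $n=7,8,9$, the recursion \eqref{e:rec} allows $J = 2025$, $6075$, $104247$; in the first two cases we have factored out the scalars, which split off. In each case $T_3<0.83$.
\end{proof}

\subsection{Involutions}

\begin{lem}\label{l:two}
If $q$ is odd and $G$ is not small, then $T_2<0.77$.
\end{lem}

\begin{proof}
Put $e = \frac12(q^2-1)_2$, so $4 \leqs e \leqs q+1$, and $e=4$ if $q \leqs 5$. By \cite{CF}, $P = R(m) \times F$, where $R$ acts on a $2$-space. In type $A$, the group $R$ is $C_e \wr C_2$ or semidihedral of order $4e$. It is quaternion of order $2e$ in type $C$, and dihedral of order $2e$ in types $B$ and $D$. If $n$ is odd, then $F$ acts on a $1$-space. If $n$ is even then $F=1$, except that in type $D$ it may be generated by two commuting reflections. In that case every count below is at most the one obtained on replacing $F$ by another copy of $R$.

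We apply Lemma \ref{l:wr} with $j=e+4$ in type $A$, with $j = \sqrt{e}$ for $\lambda=1$ in type $C$, and with $j=e+2$ otherwise. The resulting bounds $J$ on the number of square roots of a scalar $\lambda$ are, respectively,
\[
Y^{m/2}, \quad (5e)^{\ell/2}, \quad X^{\ell/2}, \qquad \mbox{where } Y = (e+4)^2+4e^2, \;\; X = (e+2)^2+4e.
\]
If $n$ is odd, then $P$ is the direct product of $R(m)$ and the scalars, and $N,N' \leqs J$. If $n$ is even, then $N' \leqs J$, and each value of $\lambda$ accounts for at most $J/2$ involutions of $H_2$. Only two values of $\lambda$ are needed, one from each coset of the squares.

We treat the smallest classes separately. In type $A$ at most $m(e+2)+1$ involutions have $\nu=1$. In types $B$ and $D$ put $u = \ell e+1$. At most $u$ involutions have $\nu=1$, and at most $\binom{\ell}{2}e^2+2\ell e+\ell \leqs u^2/2$ have $\nu=2$. In types $C$ and $D$, the number $\nu(a)$ is even when $a^2=1$. So \eqref{e:con} and Lemma \ref{l:cs}(ii) give the following bounds for $\delta_0T_2$, where the second term in type $A$ is absent if $\ell=2$.
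\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|ccc}
 & & q=3 & q=5 & q \geqs 7 \\ \hline
A & \eta(m(e+2)+1)^2q^{-2\ell}+\eta Y^mq^{4-4\ell} & 0.56 & 0.15 & 0.08 \\
B & 2u^2q^{-2\ell}+\frac12\eta u^4q^{2-4\ell}+2X^{\ell}q^{6-6\ell} & 0.70 & 0.05 & 0.02 \\
C & \frac12(5e)^{\ell}q^{4-4\ell}+\frac12\eta X^{\ell}q^{-\ell(\ell+1)} & 0.77 & 0.67 & 0.57 \\
D & \frac12\eta u^4q^{4-4\ell}+X^{\ell}q^{16-8\ell}+\frac12\eta X^{\ell}q^{-\ell(\ell-1)} & 0.59 & 0.05 & 0.03
\end{array}
\]
After division by $(1-q^{-1})^{\ell}$, every term decreases when $\ell$ is raised by one, or by two in type $A$. With $e$ replaced by $q+1$, every term also decreases with $q$. So it suffices to evaluate at $(q,e) = (3,4)$, $(5,4)$, $(7,8)$ and the least admissible $\ell$, or the least three in type $A$. This gives the strict upper bounds for $T_2$ in the last three columns.
\end{proof}

No odd prime divides $3^2-1$. So Lemmas \ref{l:big}--\ref{l:two} prove \eqref{e:goal} whenever $G$ is not small.

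\subsection{Small groups}

The next lemma completes the proof of Theorem \ref{t:cl}.

\begin{lem}
Theorem \ref{t:main} holds for the small groups.
\end{lem}

\begin{proof}
We omit the alternating groups ${\rm L}_4(2)$ and ${\rm Sp}_4(2)'$, and we identify ${\rm PSp}_4(3)$ with ${\rm U}_4(2)$. For $p \geqs 5$, each $H_p$ is cyclic or of order $p^2$. The first formula in \eqref{e:E} gives $\sum_{p \geqs 5}E_p<0.01$, except that $E_7 = 1/8$ for ${\rm L}_3(2)$. There remains $p=3$ if $q=2$, and $p=2$ if $q=3$. Table \ref{tab:small} bounds $E_p = \sum n_{\mathcal{C}}^2/|\mathcal{C}|$, with some classes combined into one term.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{lll@{\qquad}lll} \hline
G & \delta> & E_3 \leqs & G & \delta> & E_2 \leqs \\ \hline
{\rm L}_3(2) & 0.38 & \frac{1}{28} & {\rm L}_3(3) & 0.51 & \frac{5^2}{117} \\
{\rm L}_5(2) & 0.10 & \frac{4^2}{9920} & {\rm U}_3(3) & 0.96 & \frac{7^2}{63} \\
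{\rm L}_6(2) & 0.05 & \frac{22^2}{55552} & {\rm L}_4(3) & 0.35 & \frac{26^2}{2106}+\frac{17^2}{5265} \\
{\rm U}_5(2) & 0.68 & \frac{5^2}{176}+\frac{29^2}{3520}+\frac{33^2}{21120} & {\rm U}_4(3) & 0.65 & \frac{35^2}{2835} \\
{\rm U}_6(2) & 0.35 & \frac{43^2}{59136}+\frac{105^2}{2365440} & {\rm PSp}_6(3) & 0.33 & \frac{11^2}{7371}+\frac{132^2}{189540} \\
{\rm Sp}_6(2) & 0.18 & \frac{3^2}{336}+\frac{4^2}{1120}+\frac{15^2}{6720} & \Omega_7(3) & 0.33 & \frac{7^2}{351}+\frac{41^2}{22113}+\frac{95^2}{331695} \\
{\rm Sp}_8(2) & 0.09 & \frac{4^2}{5440}+\frac{63^2}{304640} & {\rm P\Omega}_8^+(3) & 0.22 & \frac{68^2+136^2}{189540}+\frac{291^2}{14926275} \\
\Omega_8^+(2) & 0.09 & \frac{3 \cdot 4^2}{1120}+\frac{34^2}{44800}+\frac{21^2}{134400} & {\rm P\Omega}_8^-(3) & 0.44 & \frac{263^2}{209223} \\
\Omega_8^-(2) & 0.25 & \frac{3^2}{1632}+\frac{19^2}{91392} & & & \\ \hline
\end{array}
\]
\caption{The small groups other than ${\rm U}_4(2)$}
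\label{tab:small}
\end{table}

The denominators are from \cite{At}. For $q=2$, mark the three elements of $C_3$ by $x,y,z$, with $x$ marking the identity. The solutions of $a^3=1$ in $C_3(3i+j)$, for $i,j \leqs 2$, are then enumerated by
\[
\left((x+y+z)^3+18xyz\right)^i(x+y+z)^j.
\]
In the unitary groups the exponents are the eigenvalue multiplicities, and we keep the elements of determinant $1$, modulo scalars. In the symplectic and orthogonal groups, $s$ is the total degree in $y$ and $z$. Halving gives the number of subgroups. In $\Omega_8^+(2)$ the eight subgroups with $s=4$ divide equally between two classes, since these are interchanged by a transvection normalising $P$.

For $q=3$ we use Remark \ref{r:o3}, together with ${\rm L}_4^{\pm}(3) \cong {\rm P\Omega}_6^{\pm}(3)$ and the fact that ${\rm U}_4(3)$ has one class of involutions. By \eqref{e:rec}, $-1$ has $272$ square roots in $D_8(4)$, while $1$ and $-1$ have $24$ and $264$ square roots in $Q_8(3)$. For ${\rm L}_3^{\pm}(3)$ we have $H_2 \cong R$.

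The table proves \eqref{e:goal} in all but two cases.

\smallskip
\noindent \emph{Case 1. $G = {\rm L}_4(3)$.}
If $K_3^x$ is opposite to $H_3$, then $x$ maps the projective point fixed by $K_3$ outside the plane fixed by $H_3$. The centraliser of an involution in the class of size $2106$ contains the image of ${\rm SL}_2(9)$, which is transitive on the $40$ points. So for any $a,b$ in this class, opposition holds for at most $27/40$ of the elements $x$ with $a^x=b$. Hence the probability that opposition holds but some other prime fails is at most
\[
\frac{27}{40} \cdot \frac{26^2}{2106}+\frac{17^2}{5265}+0.01<0.29<\delta.
\]

\noindent \emph{Case 2. $G = {\rm U}_4(2) \cong {\rm PSp}_4(3)$.}
Opposition has probability $64/135$ at the prime $2$, and $81/160$ at the prime $3$. The two associated generalised quadrangles have $27$ and $40$ points, and a point is equal or collinear to $11$ and $13$ points respectively. Opposition fails at $p$ if $x$ maps the point fixed by $K_p$ to one that is equal or collinear to the point fixed by $H_p$. As $27$ and $40$ are coprime, $G$ is transitive on the product of the two point sets, so these two events are independent. Therefore opposition holds at both primes with probability at least
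\[
\frac{64}{135}+\frac{81}{160}-1+\frac{11}{27} \cdot \frac{13}{40}>0.11>E_5. \qedhere
\]
\end{proof}

\section{Sporadic groups}\label{s:spor}

\begin{thm}\label{t:sp}
If $G$ is a sporadic simple group or ${}^2F_4(2)'$, then $\sum_p Q_p(G)<1$.
\end{thm}

The crude bound is enough for most primes. We first collect the cases in which we need more. Unless another source is given, the data are from \cite{At}.

\subsection{Local counts}\label{ss:loc}

Suppose $H_p \leqs M$ and $Q = O_p(M)$, and let $tQ \in M/Q$ have order $p$. If $Q$ is elementary abelian, then $tQ$ contains at most $|\ker (t-1)^{p-1}|$ elements of order $p$. If $Q$ is an extraspecial $2$-group, then $tQ$ contains at most $2|C_{Q/Z(Q)}(t)|$ involutions.

Also, $H_2$ contains at most a third of any $M$-class of involutions outside $O_2(M)$. Indeed, such an involution inverts an element of odd prime order by the Baer--Suzuki theorem, and each conjugate of the resulting dihedral group has at most one involution in $H_2$.

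\smallskip
\noindent (a) \emph{The Mathieu groups and ${\rm Co}_3$.}
The overgroups $2^4{:}A_6$ and $2^4{:}A_7$ give $i_2 \leqs 15+5 \cdot 4 = 35$ for ${\rm M}_{22}$ and ${\rm M}_{23}$. An overgroup $2^4.A_8$ gives $i_2 \leqs 15+27 \cdot 8 = 231$ for ${\rm M}_{24}$ and ${\rm Co}_3$. For ${\rm Co}_3$, the overgroup $3^5{:}(2 \times {\rm M}_{11})$ gives $i_3 \leqs 242+8 \cdot 81 = 890$. Here $(t-1)^2 \ne 0$ because $t$ lies in a faithfully acting $A_4$.

In ${\rm M}_{12}$, let $M$ be the stabiliser of a $4$-set. Involutions of types $2^6$ and $1^42^4$ fix $15$ and $31$ of the $495$ four-sets, so $M$ contains $12$ and $31$ of them. Of the latter, $24$ induce a transposition on the $4$-set and so lie outside $O_2(M)$. Thus $E_2 \leqs 12^2/396+15^2/495$. Both classes occur among the $13$ subgroups of order $3$ in $H_3$, so $E_3 \leqs 12^2/880+1/1320$.

\smallskip
\noindent (b) \emph{Involutions in ${\rm J}_2$ and ${\rm Suz}$.}
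Let $M$ be the centraliser of a \texttt{2A}-involution, so $M = 2^{1+4}_-{:}A_5$ or $2^{1+6}_-.\Omega_6^-(2)$. It contains $11$ or $415$ elements of \texttt{2A} (see \cite{BBHR}). Among these are the $11$ or $55$ involutions of $Q$, and in both cases $t$ has a fixed space of codimension at least $2$ on $Q/Z(Q)$. For ${\rm J}_2$ we get $E_2 \leqs 11^2/315+24^2/2520$.

For ${\rm Suz}$, Remark \ref{r:o3} and $\Omega_6^-(2) \cong \Omega_5(3)$ give $i_2 \leqs 55+27 \cdot 32 = 919$. At most $55+360/3 = 175$ of these involutions lie in \texttt{2A}, so $E_2 \leqs 175^2/135135+919^2/2779920$.

\smallskip
\noindent (c) \emph{The prime $3$ in ${\rm J}_2$, ${\rm McL}$, ${\rm Suz}$ and ${\rm Fi}_{22}$.}
We apply Lemma \ref{l:over} with the following data, bounding $E_3(M)$ by \eqref{e:def}. For ${\rm Suz}$, the normal subgroup of order $3$ triples the mean in \eqref{e:def}.
\[
\begin{array}{l|cccc}
G & {\rm J}_2 & {\rm McL} & {\rm Suz} & {\rm Fi}_{22} \\ \hline
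M & {\rm U}_3(3) & {\rm U}_4(3) & 3.{\rm U}_4(3).2 & \Omega_7(3) \\
f/|G:M| & 10/100 & 14/275 & 281/22880 & 148/14080 \\
E_3(M) < & 0.47 & 2.11 & 7.32 & 7.62
\end{array}
\]

\noindent (d) \emph{The Fischer groups and ${\rm Co}_1$.}
For ${\rm Fi}_{22}$, ${\rm Fi}_{23}$, ${\rm Fi}_{24}'$ and ${\rm Co}_1$, take $M = 2^{10}.{\rm M}_{22}$, $2^{11}.{\rm M}_{23}$, $2^{11}.{\rm M}_{24}$ and $2^{11}{:}{\rm M}_{24}$. An involution $t$ of the Mathieu group inverts an element $g$ of order $5$ or $11$ with $\dim [Q,g] \geqs 8$. So $|Q:C_Q(t)| \geqs 16$, and (a) gives $i_2 \leqs 3263$, $6527$, $31615$ and $31615$ respectively.

In ${\rm Fi}_n$, the group $M$ normalises a maximal set $\Delta$ of $n$ commuting transpositions, and $H_2$ contains no other transposition. A transposition outside $\Delta$ commutes with $n-22$ or $n-16$ members of $\Delta$, and each set of size $n-16$ that occurs does so for exactly $32$ transpositions (see \cite{As,At}).

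Let $d,e$ be distinct commuting transpositions with $de \in M$, and let $f \in \Delta$. If $f$ commutes with just one of $d$ and $e$, then $f^{de}$ does not commute with $f$, which is impossible. If $f$ commutes with neither, then $f^{de} \ne f$, as otherwise $d^f = f^d = f^e = e^f$. So the fixed set of $de$ on $\Delta$ is $C_{\Delta}(d) = C_{\Delta}(e)$. In particular, $de \in Q$ only if $d,e \in \Delta$.

Now suppose $de$ lies in a given coset $tQ \ne Q$. An involution of ${\rm M}_n$ never fixes exactly $n-22$ points, so $d$ and $e$ are among $32$ transpositions determined by $t$. Moreover $d$ determines $e$, because $de' \in tQ$ implies $ee' \in Q$. So $tQ$ contains at most $16$ such products. For $n=22,23,24$, it follows that $H_2$ contains at most $791$, $813$, $3972$ of them. For $n=22$, at most $3263-22-231 = 3010$ involutions remain for the third class. Hence
\begin{gather*}
E_2({\rm Fi}_{22}) \leqs \frac{22^2}{3510}+\frac{791^2}{1216215}+\frac{3010^2}{36486450}, \\
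E_2({\rm Fi}_{23}) \leqs \frac{23^2}{31671}+\frac{813^2}{55582605}+\frac{6527^2}{10^{10}}, \qquad
E_2({\rm Fi}_{24}') \leqs \frac{3972^2}{4860485028}+\frac{31615^2}{7 \cdot 10^{12}}.
\end{gather*}

In ${\rm Co}_1$, a \texttt{2A}-element of $M$ lifts to an involution of trace $8$ in the monomial group $2^{12}{:}{\rm M}_{24}$ of the Leech lattice. There are $759$ diagonal ones. Any other lies over a permutation $t$ of type $1^82^8$, and its sign changes form one of the $16$ $t$-invariant Golay codewords disjoint from the fixed octad. Since $759+16 \cdot 231 = 4455$, we have
\[
E_2({\rm Co}_1) \leqs \frac{4455^2}{46621575}+\frac{31615^2}{2065694400}.
\]

A \texttt{3A}-element of ${\rm Co}_1$ lifts to an element of order $3$ without fixed vectors. The lift of $H_3$ is monomial over $\mathbb{C}$, and such an element must be diagonal. As $H_3$ is non-abelian of order $3^9$, its diagonal elements of order $3$ are determined by at most $8$ fixed coordinates. So $H_3$ contains at most $2^8$ elements of \texttt{3A}, and $2E_3 \leqs 2^{16}/3091200+3^{18}/(3 \cdot 10^{10})$.

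\smallskip
\noindent (e) \emph{The prime $5$ in ${\rm HN}$.}
There are two classes of elements of order $25$, each with centraliser of order $25$, and $|N_G(H_5)| = 8 \cdot 5^6$. So each class meets $H_5$ in at least $5000$ elements, and $i_5 \leqs 5624$.

\subsection{Proof of Theorem \ref{t:sp}}

We use the crude bound for each pair $(G,p)$ not covered in Section \ref{ss:loc}. For thirteen groups this gives $\sum_p E_p<1$, with the following upper bounds.
\[
\begin{array}{llll@{\qquad\quad}llll} \hline
G & E_2 & E_3 & \sum_{p \geqs 5}E_p & G & E_2 & E_3 & \sum_{p \geqs 5}E_p \\ \hline
{\rm M}_{11} & 0.74 & 0.08 & 0.02 & {\rm Co}_1 & 0.91 & 0.02 & 0.01 \\
{\rm M}_{12} & 0.82 & 0.165 & 0.01 & {\rm Co}_3 & 0.32 & 0.28 & 0.01 \\
{\rm J}_1 & 0.04 & 0.01 & 0.01 & {\rm Fi}_{22} & 0.901 & 0.081 & 0.01 \\
{\rm J}_2 & 0.62 & 0.05 & 0.08 & {\rm O'N} & 0.06 & 0.01 & 0.01 \\
{\rm J}_3 & 0.35 & 0.63 & 0.01 & {\rm Ly} & 0.01 & 0.13 & 0.01 \\
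{\rm McL} & 0.41 & 0.11 & 0.01 & {\rm Th} & 0.62 & 0.25 & 0.01 \\
{\rm Suz} & 0.54 & 0.09 & 0.01 & & & & \\ \hline
\end{array}
\]

For each of the other groups we choose a prime $p_0$ and show that $|\Gamma_{p_0}|$ exceeds $\beta = |G|\sum_{p \ne p_0}E_p$. We take $p_0=3$ for ${\rm Fi}_{23}$ and ${\rm Fi}_{24}'$, and $p_0=2$ otherwise.
\[
\begin{array}{lll@{\qquad\quad}lll} \hline
G & |\Gamma_{p_0}| \geqs & \beta< & G & |\Gamma_{p_0}| \geqs & \beta< \\ \hline
{\rm M}_{22} & 2^{14} & 1400 & \mathbb{B} & 10^{29} & 5 \cdot 10^{26} \\
{\rm M}_{23} & 2^{14} & 6600 & \mathbb{M} & 10^{52} & 3 \cdot 10^{43} \\
{\rm M}_{24} & 2^{20} & 4 \cdot 10^5 & {\rm He} & 21504^2 & 3 \cdot 10^7 \\
{}^2F_4(2)' & 2^{22} & 5 \cdot 10^4 & {\rm Co}_2 & 1835008^2 & 2 \cdot 10^{11} \\
{\rm Ru} & 2^{28} & 5 \cdot 10^6 & {\rm HN} & 3424256^2 & 6 \cdot 10^{12} \\
{\rm J}_4 & 2^{42} & 7 \cdot 10^9 & {\rm Fi}_{23} & 476702577^2 & 1.4 \cdot 10^{17} \\
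{\rm HS} & 7680^2/25 & 2 \cdot 10^6 & {\rm Fi}_{24}' & 178514751987^2 & 5 \cdot 10^{21} \\ \hline
\end{array}
\]
It remains to justify the lower bounds. For the first six groups, $\Gamma_2$ is non-empty by \cite{MZ}, so Lemma \ref{l:low}(i) applies with $M = H_2$.

For ${\rm HS}$ we use a dihedral argument that goes back to Brauer and Fowler \cite{BF}. An element $g$ of class \texttt{5C} is rational and has centraliser of order $25$. So it is inverted by the square $z$ of an element of order $4$, and $M = C_G(z)$ has order $7680$ and odd index. Choose $y$ with $z^y = zg$. Then $M \cap M^y \leqs C_G(g)$, and Lemma \ref{l:low}(i) applies.

For $\mathbb{B}$ and $\mathbb{M}$, let $M = [2^{35}].(S_5 \times {\rm L}_3(2))$ and $2^{1+24}.{\rm Co}_1$ respectively. These subgroups have odd index, and $M \cap M^y = 1$ for some $y$ by \cite[Theorem 1]{BOW}. Again we apply Lemma \ref{l:low}(i).

The last five entries are squares of degrees of irreducible characters of $p_0$-defect zero, so Lemma \ref{l:low}(ii) applies. \qed

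\medskip

By the classification of finite simple groups, Theorem \ref{t:main} follows from Theorems \ref{t:ex}, \ref{t:cl} and \ref{t:sp}.

\end{document}
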